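\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The John--Nirenberg inequality with medians]{A short proof of the John--Nirenberg inequality with medians in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Myyryl\"ainen's weak type inequality for the median-type John--Nirenberg space in a metric space with a doubling measure. The inequality is obtained for the full range of parameters and with a smaller constant. The proof compares two level sets of the function on a single family of disjoint balls. Its only tools are the 5-covering theorem and the Lebesgue density theorem. The global inequality in Boman sets follows by standard chaining.
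\end{abstract}

\maketitle

\section{Introduction}

Along with BMO, John and Nirenberg~\cite{JN} considered a condition in which the $p$th powers of mean oscillations are summed over disjoint cubes. They showed that the resulting space $JN_p$ embeds into weak $L^p$. For doubling metric measure spaces, this embedding was proved in~\cite{ABKY,BKM}, and versions up to the boundary of a domain are given in~\cite{HMV,MS}.

John~\cite{John} and Str\"omberg~\cite{Str} found that BMO can be described by medians, with no integrability assumption; see also~\cite{ST}. Lerner and P\'erez~\cite{LP} used rearrangements to obtain self-improvement for median oscillations controlled by a functional with a summability condition. The median-type John--Nirenberg space $JN_{p,0,s}$ was introduced by Myyryl\"ainen~\cite{M}, whose main result \cite[Theorem~4.4]{M} is a local weak type inequality for this space. His proof builds nested Calder\'on--Zygmund families for a median maximal function and passes to a sharp maximal function, which requires a further covering. It also relies on a calculus of medians and a differentiation theorem for medians. The dyadic version in~\cite{KM} likewise compares Calder\'on--Zygmund families at two levels.

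In Section~4 we prove Myyryl\"ainen's theorem (Theorem~\ref{thm:main}) without these tools. Let $E_\lambda$ be the set where $f$ differs from its median by more than $\lambda$. We select disjoint balls in which $E_{\lambda+h}$ has density at least $s$, and which are maximal with this property. The balls on which $f$ has large oscillation are controlled by the definition of the norm. Each remaining ball is more than half filled by $E_\lambda$, while its dilate contains little of $E_{\lambda+h}$. Summing over the balls gives a recursion (Lemma~\ref{lem:step}), and the theorem follows by induction.

Two choices make the argument short. First, we stop at the higher level and at the density $s$ that appears in the norm. The oscillation is then tested on the disjoint balls themselves, so one covering is enough. Second, we measure only the part of $E_\lambda$ that is covered by balls of density at least $s$. The same quantity then appears on both sides of the recursion, although the balls may leave the ball we started from.

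Several ingredients are borrowed. The comparison of two level sets on a ball of small median oscillation is the idea behind the John--Str\"omberg theorem; see~\cite{John,Str} and the two-set formulation in~\cite{CSS}. Stopping at a given density is familiar from covering lemmas of Krylov--Safonov type, as in~\cite{KS}. The localized family of balls is used in~\cite{MP,BKM,M}, and our final induction follows~\cite{M}. Section~5, which is not needed for the main theorem, recovers the global inequality \cite[Theorem~5.3]{M} by the known chaining method of~\cite{Boj,Chua,HMV,MS}. No result of~\cite{M} is used in the proofs.

\section{Preliminaries}

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel regular measure with $0<\mu(2B)\le c_\mu\mu(B)<\infty$ for all balls $B$, where $c_\mu>1$. Balls are open and come with a center and a radius, and $\tau B(x,R)=B(x,\tau R)$. Put $D=\log_2c_\mu$. Repeated doubling gives
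\begin{equation}\label{eq:doubling}
\mu(5B)\le c_\mu^3\mu(B)
\quad\text{and}\quad
\mu(\tau B)\le c_\mu\tau^D\mu(B),\quad \tau\ge1.
\end{equation}
We quote the 5-covering theorem and the Lebesgue density theorem from \cite[Chapter~1]{H}.

\begin{lemma}\label{lem:cover}
Every family of balls with bounded radii contains countably many pairwise disjoint balls $B_i$ such that the balls $5B_i$ cover the union of the family.
\end{lemma}

\begin{lemma}\label{lem:density}
If $E\subset X$ is measurable, then $\mu(E\cap B(x,R))/\mu(B(x,R))\to1$ as $R\to0$ for almost every $x\in E$.
\end{lemma}

For $0<s\le1$, the maximal $s$-median of a measurable function $f$, with values in $[-\infty,\infty]$, over a ball $B$ is
\[
m_f^s(B)=\inf\{a\in\mathbb R:\mu(\{x\in B:f(x)>a\})<s\mu(B)\}.
\]

\section{Definition of $JN_{p,0,s}$ and a description by intervals}

\begin{definition}[\cite{M}]
Let $1<p<\infty$ and $0<s\le\frac12$, and let $\Omega\subset X$ be open. The space $JN_{p,0,s}(\Omega)$ consists of the measurable functions $f$ for which
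\[
\norm{f}_{JN_{p,0,s}(\Omega)}^p
=\sup\sum_i\mu(B_i)\Bigl(\inf_{c\in\mathbb R}m^s_{|f-c|}(B_i)\Bigr)^p
\]
is finite. Here $\{B_i\}_i$ ranges over the countable families of pairwise disjoint balls in $\Omega$.
\end{definition}

We say that a compact interval $I\subset\mathbb R$ \emph{captures} $f$ on $B$ if
\[
\mu(\{x\in B:f(x)\notin I\})<s\mu(B).
\]
Let $\ell(B)$ be the infimum of the lengths of such intervals. The next lemma contains all we need to know about medians.

\begin{lemma}\label{lem:interval}
Let $0<s\le r\le\frac12$.
\begin{enumerate}[(i)]
\item We have $\ell(B)=2\inf_{c\in\mathbb R}m^s_{|f-c|}(B)$.
\item If $I$ captures $f$ on $B$, then $m_f^r(B)\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality $\mu(\{x\in B:|f(x)-c|>a\})<s\mu(B)$ holds exactly when $a\ge0$ and $[c-a,c+a]$ captures $f$ on $B$. Take the infimum over $a$ and $c$.

(ii) Let $I=[a,b]$. The part of $B$ where $f>b$ has measure less than $s\mu(B)\le r\mu(B)$, so $m_f^r(B)\le b$. For $t<a$, the part where $f>t$ has measure greater than $(1-s)\mu(B)\ge r\mu(B)$, so $m_f^r(B)\ge a$.
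\end{proof}

\section{John--Nirenberg lemma for $JN_{p,0,s}$}

Fix $1<p<\infty$, $\eta>0$ and a ball $B_0$ of radius $r_0$. As in~\cite{M}, let
\begin{equation}\label{eq:parameters}
\widehat B_0=(1+\eta)B_0,\qquad
\alpha=5^Dc_\mu^2\Bigl(1+\frac1\eta\Bigr)^D,\qquad
s_0=\min\Bigl\{\frac1{2\alpha},\frac1{8c_\mu^3}\Bigr\}.
\end{equation}
Let $0<s\le s_0$, $s\le r\le\frac12$ and $f\in JN_{p,0,s}(\widehat B_0)$, and take any $N>2\norm{f}_{JN_{p,0,s}(\widehat B_0)}$. By Lemma~\ref{lem:interval}~(i),
\begin{equation}\label{eq:packing}
\sum_i\mu(B_i)\ell(B_i)^p<N^p
\end{equation}
for pairwise disjoint balls $B_i\subset\widehat B_0$. In particular, on each ball $B\subset\widehat B_0$ some interval of length less than $N\mu(B)^{-1/p}$ captures $f$.

Write $m=m_f^r(B_0)$, which is finite by Lemma~\ref{lem:interval}~(ii). Put $\delta=\min\{\eta,2\}$ and $B^*=(1+\delta)B_0\subset\widehat B_0$, and define
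\[
E_\lambda=\{x\in B^*:|f(x)-m|>\lambda\},\qquad
\lambda_0=2N\mu(B_0)^{-1/p}.
\]
The first lemma provides a level from which the recursion can start.

\begin{lemma}\label{lem:start}
If $\lambda\ge\lambda_0$, then $\mu(E_\lambda)\le\frac12\mu(B)$ for every ball $B$ with center in $B_0$ and radius at least $\delta r_0/5$. In particular, this holds for $B=B_0$.
\end{lemma}

\begin{proof}
For such a ball, $B^*\subset\tau B$ with $\tau=5(1+2/\delta)\le10(1+1/\eta)$. Thus \eqref{eq:doubling} gives $\mu(B^*)\le\alpha\mu(B)$, and so
\begin{equation}\label{eq:large}
s\mu(B^*)\le\tfrac12\mu(B).
\end{equation}
Choose intervals $I$ and $I^*$ of length at most $\lambda_0/2$ that capture $f$ on $B_0$ and on $B^*$, respectively. By \eqref{eq:large} for $B_0$, we have $s\mu(B_0)+s\mu(B^*)\le\mu(B_0)$, so $f(x)\in I\cap I^*$ for some $x\in B_0$. Since $m\in I$, it follows that $I^*\subset[m-\lambda_0,m+\lambda_0]$. Hence $\mu(E_\lambda)<s\mu(B^*)$, and \eqref{eq:large} completes the proof.
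\end{proof}

Let $\mathcal B$ be the family of balls with center in $B_0$ and radius at most $\delta r_0$. All of them lie in $B^*$. We call a ball $B$ \emph{$\lambda$-heavy} if
\[
B\in\mathcal B\quad\text{and}\quad\mu(E_\lambda\cap B)\ge s\mu(B).
\]
Let $U_\lambda$ be the union of the $\lambda$-heavy balls, which is an open set, and put
\[
u(\lambda)=\mu(E_\lambda\cap U_\lambda).
\]
Both $E_\lambda$ and $U_\lambda$ decrease as $\lambda$ grows. The second lemma is the core of the proof.

\begin{lemma}\label{lem:step}
For $\lambda\ge\lambda_0$ and $h>0$, we have
\[
u(\lambda+h)\le\frac14u(\lambda)+c_\mu^3\frac{N^p}{h^p}.
\]
\end{lemma}

\begin{proof}
In this proof, heavy means $(\lambda+h)$-heavy. Heavy balls have bounded radii, so each of them, dilated by a suitable power of $5$, becomes a heavy ball $B$ for which $5B$ is not heavy. Apply Lemma~\ref{lem:cover} to the balls with the latter property. We obtain pairwise disjoint heavy balls $B_i$ such that no $5B_i$ is heavy and $U_{\lambda+h}\subset\bigcup_i5B_i$. Therefore
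\begin{equation}\label{eq:sum}
u(\lambda+h)\le\sum_i\mu(E_{\lambda+h}\cap5B_i).
\end{equation}
By \eqref{eq:doubling} and \eqref{eq:packing}, the terms with $\ell(B_i)\ge h$ add up to at most $c_\mu^3N^p/h^p$.

Suppose that $\ell(B_i)<h$, and let $I$ be an interval shorter than $h$ that captures $f$ on $B_i$. Since $B_i$ is heavy, $f(x)\in I$ for some $x\in E_{\lambda+h}$. Then every point of $I$ is at distance more than $\lambda$ from $m$, and hence
\[
\mu(E_\lambda\cap B_i)>(1-s)\mu(B_i)\ge\tfrac12\mu(B_i).
\]
By Lemma~\ref{lem:start}, the radius of $B_i$ is less than $\delta r_0/5$. Thus $5B_i$ belongs to $\mathcal B$. As it is not heavy,
\[
\mu(E_{\lambda+h}\cap5B_i)<s\mu(5B_i)\le\tfrac18\mu(B_i)\le\tfrac14\mu(E_\lambda\cap B_i).
\]
The balls $B_i$ are pairwise disjoint and lie in $U_{\lambda+h}\subset U_\lambda$, so these terms of \eqref{eq:sum} add up to at most $\frac14u(\lambda)$.
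\end{proof}

We can now prove the main theorem. It is \cite[Theorem~4.4]{M} with the constant divided by $2c_\mu^3$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $\eta>0$, let $B_0\subset X$ be a ball, and let $\widehat B_0$ and $s_0$ be as in \eqref{eq:parameters}. Suppose that $0<s\le s_0$, $s\le r\le\frac12$ and $f\in JN_{p,0,s}(\widehat B_0)$. Then, for all $\lambda>0$,
\[
\mu(\{x\in B_0:|f(x)-m_f^r(B_0)|>\lambda\})
\le c\,\frac{\norm{f}_{JN_{p,0,s}(\widehat B_0)}^p}{\lambda^p},
\qquad c=\frac{2^{p+2}c_\mu^3}{(2^{1/p}-1)^p}.
\]
\end{theorem}

\begin{proof}
Let $K=2^{1/p}$ and $A=4c_\mu^3N^p/(K-1)^p$. It suffices to prove that
\begin{equation}\label{eq:goal}
\lambda^p\mu(E_\lambda\cap B_0)\le A
\end{equation}
and then let $N$ decrease to $2\norm{f}_{JN_{p,0,s}(\widehat B_0)}$. From $2(K-1)\le K$ we get $2^p(K-1)^p\le2$, and so
\[
\lambda_0^p\mu(B_0)=2^pN^p\le A.
\]
This proves \eqref{eq:goal} for $\lambda\le\lambda_0$.

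For $\lambda_0\le\lambda\le K\lambda_0$, Lemma~\ref{lem:start} gives $\lambda^pu(\lambda)\le2\lambda_0^p\cdot\frac12\mu(B_0)\le A$. For every $\lambda\ge\lambda_0$, Lemma~\ref{lem:step} with $h=(K-1)\lambda$ reads
\[
(K\lambda)^pu(K\lambda)\le\tfrac12\lambda^pu(\lambda)+\tfrac12A.
\]
By induction, $\lambda^pu(\lambda)\le A$ for all $\lambda\ge\lambda_0$. Finally, by Lemma~\ref{lem:density}, almost every point of $E_\lambda\cap B_0$ is the center of a $\lambda$-heavy ball. Thus $\mu(E_\lambda\cap B_0)\le u(\lambda)$, and \eqref{eq:goal} follows.
\end{proof}

\begin{remark}
The truncation $\delta=\min\{\eta,2\}$ keeps $c$ independent of $\eta$. The arXiv version of~\cite{M} starts its iteration from the estimate
\[
\mu(\widehat B_0)\bigl(m^{1/(2\alpha)}_{|f-m|}(\widehat B_0)\bigr)^p\le2^p\norm{f}^p_{JN_{p,0,s}(\widehat B_0)},
\]
in which $m$ is a median over the smaller ball $B_0$. This fails for large $\eta$: for $f=\chi_{B_0}$ in $\mathbb R^n$ and fixed $s$, only the right-hand side stays bounded as $\eta\to\infty$. Lemma~\ref{lem:start} replaces this step.
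\end{remark}

\section{Global John--Nirenberg inequality in Boman sets}

For completeness, we deduce the global inequality from Theorem~\ref{thm:main}. The method is that of~\cite{Chua,HMV,MS}, with the duality argument of~\cite{Boj}. We use the maximal function theorem: the noncentered Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^q(X)$ for $1<q<\infty$, with a bound depending only on $q$ and $c_\mu$; see \cite[Chapter~2]{H}.

\begin{definition}[\cite{MS,M}]\label{def:boman}
Let $C_2>C_1>1$, $C_3>0$, $\rho>1$ and $M\in\mathbb N$. A \emph{Boman set} with these parameters is a set $\Delta\subset X$ that admits a family $\mathcal F$ of pairwise disjoint balls and a ball $B_*\in\mathcal F$ with the following properties.
\begin{enumerate}[(i)]
\item $\Delta=\bigcup_{B\in\mathcal F}C_1B=\bigcup_{B\in\mathcal F}C_2B$.
\item For each $B\in\mathcal F$, the ball $C_2B$ meets $C_2V$ for at most $M$ balls $V\in\mathcal F$.
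\item Each $B\in\mathcal F$ is joined to $B_*$ by a finite chain $\mathcal C(B)\subset\mathcal F$ such that $B\subset\rho V$ for all $V\in\mathcal C(B)$.
\item If $V$ and $W$ are consecutive in a chain, then $C_1V\cap C_1W$ contains a ball of measure at least $C_3(\mu(V)+\mu(W))$.
\end{enumerate}
\end{definition}

\begin{theorem}
Let $\Delta$ be a Boman set, let $s_0$ be given by \eqref{eq:parameters} with $1+\eta=C_2/C_1$, and let $1<p<\infty$ and $0<s\le s_0$. If $f\in JN_{p,0,s}(\Delta)$ and $a=m_f^{1/2}(C_1B_*)$, then, for all $\lambda>0$,
\[
\mu(\{x\in\Delta:|f(x)-a|>\lambda\})\le C\,\frac{\norm{f}_{JN_{p,0,s}(\Delta)}^p}{\lambda^p},
\]
where $C$ depends only on $p$, $c_\mu$ and the parameters of $\Delta$.
\end{theorem}

\begin{proof}
The constants implicit in $\lesssim$ have the same dependence as $C$. For $B\in\mathcal F$, put $m_B=m_f^{1/2}(C_1B)$ and $b_B=\mu(B)^{-1/p}\norm{f}_{JN_{p,0,s}(C_2B)}$. The family $\mathcal F$ is countable, and by (ii) it splits into $M$ subfamilies within which the balls $C_2B$ are pairwise disjoint. Hence
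\begin{equation}\label{eq:bsum}
\sum_{B\in\mathcal F}\mu(B)b_B^p\le M\norm{f}^p_{JN_{p,0,s}(\Delta)}.
\end{equation}
Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:local}
\mu(\{x\in C_1B:|f(x)-m_B|>t\})\le c\,\mu(B)b_B^p/t^p,\qquad t>0.
\end{equation}

Let $V$ and $W$ be consecutive in a chain, and let $t>(c/C_3)^{1/p}(b_V+b_W)$. By (iv), the sets in \eqref{eq:local} for $V$ and $W$ cannot cover $C_1V\cap C_1W$, so $|m_V-m_W|\le2t$. Thus $|m_V-m_W|\lesssim b_V+b_W$. After deleting loops, no ball occurs twice in a chain, and (iii) yields
\[
|m_B-a|\lesssim g(x)\quad\text{for }x\in B,
\qquad\text{where }g=\sum_{V\in\mathcal F}b_V\chi_{\rho V}.
\]
If $\varphi\ge0$ has norm one in $L^{p/(p-1)}(X)$, then doubling, H\"older's inequality and the maximal function theorem give
\[
\int_Xg\varphi\,d\mu\lesssim\sum_{V\in\mathcal F}b_V\int_V\mathcal M\varphi\,d\mu
\lesssim\Bigl(\sum_{V\in\mathcal F}\mu(V)b_V^p\Bigr)^{1/p}.
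\]
By duality and \eqref{eq:bsum},
\begin{equation}\label{eq:chain}
\sum_{B\in\mathcal F}\mu(C_1B)|m_B-a|^p\lesssim\int_Xg^p\,d\mu\lesssim\norm{f}^p_{JN_{p,0,s}(\Delta)}.
\end{equation}
By (i), the measure of $\{x\in\Delta:|f(x)-a|>2t\}$ is at most
\[
\sum_{B\in\mathcal F}\mu(\{x\in C_1B:|f(x)-m_B|>t\})
+t^{-p}\sum_{B\in\mathcal F}\mu(C_1B)|m_B-a|^p.
\]
Take $t=\lambda/2$ and apply \eqref{eq:bsum}, \eqref{eq:local} and \eqref{eq:chain}.
\end{proof}

\end{document}
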